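\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\delta}
\newcommand{\cL}{\mathcal{L}_\delta}
\newcommand{\cB}{\mathcal{B}_\delta}
\newcommand{\cE}{\mathcal{E}_\delta}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\dist}{\operatorname{dist}}

\title[Nonlocal plates by comparison of energies]{The classical limit of the
nonlocal biharmonic problem by a comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
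Radu, Toundykov and Trageser proved that solutions of the nonlocal biharmonic
equation with hinged or clamped boundary conditions converge in $L^2$ to the
classical solutions as the horizon vanishes. We give a short proof that uses no
compactness theorem. The nonlocal Laplacian is the classical Laplacian of a local
average. This average turns a nonlocal solution into an admissible function for
the classical problem without increasing its energy, and convergence follows from
one chain of inequalities. The argument applies to every bounded open set in
dimension at least two and needs no smoothness or monotonicity of the radial kernel.
\end{abstract}

\maketitle

\section{Introduction}

The deflection of a thin elastic plate under a load $f$ obeys $\Delta^2u=f$. In
the plane, deflections of finite energy are continuous, so this equation is poorly
suited to plates that crack. Peridynamics \cite{Silling} admits rougher
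deformations by exchanging derivatives for integrals over a ball whose radius
$\del$ is called the horizon. Working in the nonlocal calculus of \cite{DGLZ},
Radu, Toundykov and Trageser \cite{RTT} modeled a plate by the square
$\cB=\cL^2$ of the nonlocal Laplacian. Their main result
\cite[Thms.~7.2 and 7.3]{RTT} is that, on domains that are $C^2$ or convex and
$C^1$, the solutions of the nonlocal hinged and clamped problems converge in
$L^2$ to their classical counterparts as $\del\to0$.

Their proof follows the approach of Mengesha and Du \cite{MD}. A nonlocal
Poincar\'e inequality of the type proved by Ponce \cite{Ponce} bounds the
solutions, the compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM}
provides a limit, and further arguments identify its equation and boundary values.
More recently, Shi and Ran \cite{SR} found the local limit of a $p$-biharmonic
evolution by means of estimates for the nonlocal Poisson equation. Han, Scott and
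Tian \cite{HST} obtained rates for second-order problems on regular domains, in a
framework that takes uniform stability as an input.

Our proof rests on the factorization
\[
\cL=\Delta K_\del,
\]
where $K_\del$ is convolution with a probability density on the ball of radius
$\del$. For smooth functions this identity is already contained in
\cite[Lemma~5.1]{RTT}, where the method is credited to Foss and Radu and serves to
estimate $\cL\varphi-\Delta\varphi$. We apply $K_\del$ to the \emph{nonlocal
solution} instead. The result is an almost minimizer of the classical energy, and
is therefore close to the classical solution.

The ingredients have precedents. Nonlocal gradients are written as gradients of
convolutions in \cite{BCM}, and this is used for vanishing horizons in \cite{CKS}.
Fourier symbols are a standard tool in peridynamics \cite{DZ,AA}. Closest in
method is the work of Bungert and del Teso \cite{BdT}, who compare the fractional
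and classical Poisson problems through a smoothing that does not increase the
Dirichlet energy; a similar device was used earlier for graph Laplacians
\cite{BIK}. Our final estimate has the form of C\'ea's lemma \cite{Cea}. What we
add is that $K_\del$ is such a smoothing for the second- and fourth-order
energies at once, and that it produces the correct boundary values.

\medskip
\noindent\textbf{Boundary conditions.} A nonlocal solution vanishes on a collar
of width at least $\del$, and $K_\del$ enlarges supports by at most $\del$. In
the clamped case the averaged solution thus lies in $W^{2,2}_0(\Om)$ before any
limit is taken, however rough $\partial\Om$ may be. The table shows what replaces
each part of the original proof.
\begin{center}
\medskip
\begin{tabular}{l|l}
\textbf{In \cite{RTT}} & \textbf{Here}\\ \hline
Nonlocal compactness theorem & The inequalities \eqref{chain}\\
Poincar\'e inequality by contradiction & Classical inequality for $K_\del v$\\
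Pointwise limits of $\cL$ and $\cB$ & The symbol of $-\cL$ is at most $|\xi|^2$\\
Traces and regularity, to get $\partial u/\partial\nu=0$ & The support of $K_\del v$
\end{tabular}
\medskip
\end{center}

Besides recovering the two theorems, the argument gives the following:
\begin{itemize}
\item convergence holds on every bounded open set, and regularity of
$\partial\Om$ matters only for the smoothness of the classical solution;
\item the kernels need not be smooth, monotone, or rescalings of one profile;
\item in the clamped problem $\cL u_\del\to\Delta u$ strongly in $L^2$.
\end{itemize}

Sections~\ref{s:back} and~\ref{s:spaces} set up the operators and spaces.
Section~\ref{s:comp} treats $K_\del$, Section~\ref{s:well} deduces
well-posedness, and Section~\ref{s:conv} proves the convergence theorems.

\section{Background}\label{s:back}

Let $\Om\subset\R^d$, $d\ge2$, be bounded and open. For
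$0<\del\le\operatorname{diam}\Om$ put
\[
\Om_\del=\{x\in\Om:\dist(x,\partial\Om)>\del\}.
\]
Functions on $\Om$ are real-valued and are extended by zero. We write $\|\cdot\|$
and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^d)$, $\hat v$ for
the unitary Fourier transform, $\chi_A$ for the indicator of $A$, and $B_r$ for
the ball of radius $r$ about $0$. Constants $C$ depend only on $d$ and $\Om$. The
limit $\del\to0$ may be taken along any sequence.

\subsection{Operators}

\begin{assumption}[Kernel]\label{as}
The function $\rho_\del\ge0$ is radial, vanishes outside $B_\del$, and has
integral $1$ over $\R^d$. We set $\mu_\del(z)=\rho_\del(z)/|z|^2$.
\end{assumption}

This assumption is in force throughout. It includes all kernels of
\cite[Assumption~2.1]{RTT}. With the scaling of \cite[Sec.~5.1]{RTT}, the nonlocal
Laplacian and biharmonic operators are
\[
\cL v(x)=2d\int_\Om\big(v(y)-v(x)\big)\mu_\del(y-x)\,dy,\qquad \cB v=\cL\cL v .
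\]
Since $\mu_\del$ need not be integrable, $\cL$ is understood weakly, as in
Definition~\ref{d:spaces} below. The symbol of $-\cL$ on the whole space is
\begin{equation}\label{symbol}
m_\del(\xi)=2d\int_{\R^d}\big(1-\cos(z\cdot\xi)\big)\mu_\del(z)\,dz .
\end{equation}

\subsection{Classical problems}
We treat the orders $2s$, $s\in\{1,2\}$, together. On $W^{s,2}_0(\Om)$, the
closure of $C_c^\infty(\Om)$ in $W^{s,2}(\R^d)$, let
\[
Q(w)=\int_{\R^d}|\xi|^{2s}|\hat w|^2\,d\xi .
\]
This is $\|\nabla w\|^2$ for $s=1$ and $\|\Delta w\|^2$ for $s=2$. By the
classical Poincar\'e inequality,
\begin{equation}\label{poincare}
\|w\|^2\le\|w\|_{W^{s,2}}^2\le C\,Q(w)\qquad\text{for } w\in W^{s,2}_0(\Om).
\end{equation}
Hence, for $f\in L^2(\Om)$, the equation $(-\Delta)^su=f$ has a unique weak
solution $u=Tf$ in $W^{s,2}_0(\Om)$. Completing the square in
$J(w)=Q(w)-2(f,w)$ gives
\begin{equation}\label{square}
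J(w)-J(u)=Q(w-u)\qquad\text{for } w\in W^{s,2}_0(\Om).
\end{equation}

The following standard facts are used only to describe the smoothness of the
limits, after convergence has been proved.

\begin{theorem}[{Elliptic regularity; \cite[Thms.~8.12, 8.13]{GT},
\cite[Thm.~3.2.1.2]{Grisvard}, \cite[Thm.~2.20]{GGS}}]\label{t:reg}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Om$ is $C^2$ or convex, $w\in W^{1,2}_0(\Om)$ and
$\Delta w\in L^2(\Om)$, then $w\in W^{2,2}(\Om)$. If moreover $\Om$ is $C^4$ and
$\Delta w\in W^{2,2}(\Om)$, then $w\in W^{4,2}(\Om)$.
\item[(ii)] If $\Om$ is $C^4$, $w\in W^{2,2}_0(\Om)$ and $\Delta^2w\in L^2(\Om)$,
then $w\in W^{4,2}(\Om)$.
\end{enumerate}
\end{theorem}

\section{Nonlocal function spaces}\label{s:spaces}

We recall the spaces of \cite[Sec.~3]{RTT} and express them through $m_\del$. Let
\[
\cE(v,\varphi)=d\int_\Om\int_\Om\big(v(y)-v(x)\big)\big(\varphi(y)-\varphi(x)\big)
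\mu_\del(y-x)\,dy\,dx .
\]

\begin{definition}[Energy spaces and weak Laplacian]\label{d:spaces}
The space $\sH^1_\del$ consists of all $v\in L^2(\Om)$ with $\cE(v,v)<\infty$.
Such a $v$ belongs to $\sH^2_\del$ if there is a function $\cL v\in L^2(\Om)$ with
$(\cL v,\varphi)=-\cE(v,\varphi)$ for all $\varphi\in\sH^1_\del$. For measurable
$D\subset\Om_\del$, the space $\sH^s_{\del,0}(D)$ consists of the elements of
$\sH^s_\del$ that vanish outside $D$.
\end{definition}

\begin{proposition}[Fourier description]\label{p:fourier}
Let $v\in L^2(\Om)$ vanish outside $\Om_\del$. Then $v\in\sH^s_\del$ if and only if
\[
Q_\del(v):=\int_{\R^d}m_\del^s\,|\hat v|^2\,d\xi<\infty .
\]
In that case $Q_\del(v)=\cE(v,v)$ if $s=1$, while $\widehat{\cL v}=-m_\del\hat v$
and $Q_\del(v)=\|\cL v\|^2$ if $s=2$.
\end{proposition}

\begin{proof}
If $|x-y|<\del$ and $v(x)\ne v(y)$, then both points lie in $\Om$. So the
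integrals in $\cE(v,\varphi)$ may be taken over $\R^d$. When $\mu_\del$ is
integrable, Plancherel's theorem gives
\begin{equation}\label{planch}
\cE(v,\varphi)=\int_{\R^d}m_\del\,\hat v\,\overline{\hat\varphi}\,d\xi
\end{equation}
for all $\varphi\in L^2(\R^d)$. In general, apply this to
$\mu_\del\chi_{\{|z|>\varepsilon\}}$ and let $\varepsilon\to0$. Monotone
convergence gives \eqref{planch} for $\varphi=v$, which settles the case $s=1$.
Dominated convergence gives it whenever $v,\varphi|_\Om\in\sH^1_\del$ and
$m_\del\hat v\hat\varphi\in L^1$. If $m_\del\hat v\in L^2$, then $v\in\sH^1_\del$
and every $\varphi\in\sH^1_\del$ is allowed, so $v\in\sH^2_\del$. Conversely, if
$v\in\sH^2_\del$, every Schwartz function is allowed because
$m_\del\le d|\xi|^2$, and hence $\widehat{\cL v}=-m_\del\hat v$.
\end{proof}

\section{Comparison of the nonlocal and classical operators}\label{s:comp}

\begin{definition}[Averaging operator]
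Let $K_\del v=k_\del*v$, where
\begin{equation}\label{k}
k_\del(x)=\int_{\R^d}\mu_\del(z)\int_0^{|z|}2t\,\frac{\chi_{B_t}(x)}{|B_t|}\,dt\,dz .
\end{equation}
\end{definition}

The function $k_\del\ge0$ is radial, vanishes outside $B_\del$, and has integral
$\int|z|^2\mu_\del=1$. Thus $K_\del$ is the Fourier multiplier with symbol
$\kappa_\del(\xi)=\int k_\del(x)\cos(x\cdot\xi)\,dx$.

\begin{lemma}[Factorization]\label{l:symbol}
For all $\xi\in\R^d$,
\[
m_\del=|\xi|^2\kappa_\del,\qquad 0\le\kappa_\del\le1,\qquad
1-\kappa_\del\le C\del^2m_\del .
\]
\end{lemma}

\begin{proof}
For smooth $\psi$ the divergence theorem gives
$\frac{d}{dt}\fint_{\partial B_t}\psi=\frac td\fint_{B_t}\Delta\psi$, so
\[
2d\Big(\fint_{\partial B_{|z|}}\psi-\psi(0)\Big)
=\int_0^{|z|}2t\fint_{B_t}\Delta\psi\,dx\,dt .
\]
Take $\psi(x)=1-\cos(x\cdot\xi)$ and integrate against the radial function
$\mu_\del(z)$. This yields $m_\del=|\xi|^2\kappa_\del$. In particular
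$\kappa_\del\ge0$, and since $k_\del$ is a probability density on $B_\del$,
\begin{equation}\label{upper}
0\le1-\kappa_\del(\xi)\le\min\{1,\del^2|\xi|^2\}.
\end{equation}

Next let $h(t)=\fint_{\partial B_1}(1-\cos t\omega_1)\,d\omega$. This function is
continuous and positive for $t>0$, and $h(t)/t^2\to1/(2d)$ as $t\to0$. As
$t\to\infty$, $h(t)\to1$ by the Riemann--Lebesgue lemma, because the distribution
of $\omega_1$ has a density when $d\ge2$. Hence $h(t)\ge c\min\{1,t^2\}$ with
$c=c(d)>0$, and
\[
m_\del(\xi)=2d\int_{B_\del}\frac{h(|z||\xi|)}{|z|^2}\,\rho_\del(z)\,dz
\ge2dc\,\min\{\del^{-2},|\xi|^2\}.
\]
Together with \eqref{upper} this gives the last inequality.
\end{proof}

\begin{proposition}[Comparison of energies]\label{p:compare}
Let $s\in\{1,2\}$. If $\varphi\in C_c^\infty(\Om_\del)$, then
$Q_\del(\varphi)\le Q(\varphi)$. If $v\in\sH^s_{\del,0}(\Om_\del)$, then
$K_\del v\in W^{s,2}_0(\Om)$ and
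\begin{equation}\label{compare}
Q(K_\del v)\le Q_\del(v),\qquad \|v-K_\del v\|^2\le C\del^{2s}Q_\del(v).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:symbol}, and because $s\le2$,
\[
|\xi|^{2s}\kappa_\del^2\le m_\del^s\le|\xi|^{2s},\qquad
(1-\kappa_\del)^2\le(1-\kappa_\del)^s\le C\del^{2s}m_\del^s .
\]
Plancherel's theorem turns these into the three inequalities, and shows that
$K_\del v\in W^{s,2}(\R^d)$.

If $\rho_\del$ vanishes outside $B_r$ for some $r<\del$, then $K_\del v$ has
compact support in $\Om$ and so lies in $W^{s,2}_0(\Om)$. Otherwise replace
$\mu_\del$ by $\mu_\del\chi_{B_r}$ in \eqref{symbol} and \eqref{k}. The identity
$m_\del=|\xi|^2\kappa_\del$ is linear in $\mu_\del$, so the new multipliers are
nonnegative and increase to $\kappa_\del$ as $r\uparrow\del$. By dominated
convergence, $K_\del v$ is a $W^{s,2}$ limit of functions with compact support in
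$\Om$.
\end{proof}

\section{Well-posedness of the nonlocal problems}\label{s:well}

Both plate problems are built from the Dirichlet problem
\begin{equation}\label{dirichlet}
(-\cL)^su_\del=f\quad\text{in }D,\qquad u_\del=0\quad\text{in }\Om\setminus D,
\end{equation}
where $D\subset\Om_\del$ is measurable. A \emph{weak solution} is a function
$u_\del\in\sH^s_{\del,0}(D)$ such that, for all $\varphi\in\sH^s_{\del,0}(D)$,
\[
\cE(u_\del,\varphi)=(f,\varphi)\quad(s=1),\qquad
(\cL u_\del,\cL\varphi)=(f,\varphi)\quad(s=2).
\]
Equivalently, $u_\del$ minimizes $J_\del(v)=Q_\del(v)-2(f,v)$ over
$\sH^s_{\del,0}(D)$.

\begin{proposition}\label{p:well}
For $f\in L^2(\Om)$, problem \eqref{dirichlet} has a unique weak solution
$u_\del$, and $\|u_\del\|^2+Q_\del(u_\del)\le C\|f\|^2$.
\end{proposition}

\begin{proof}
For $v\in\sH^s_{\del,0}(D)$, \eqref{poincare} and \eqref{compare} give the uniform
Poincar\'e inequality
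\begin{equation}\label{nlpoincare}
\|v\|\le\|K_\del v\|+\|v-K_\del v\|\le C\,Q_\del(v)^{1/2}.
\end{equation}
By Proposition~\ref{p:fourier}, the Fourier transform identifies
$\sH^s_{\del,0}(D)$ with a closed real subspace of $L^2((1+m_\del^s)\,d\xi)$. It
is therefore a Hilbert space with norm $Q_\del^{1/2}$, and the Riesz
representation theorem gives existence and uniqueness. The bound follows from
$Q_\del(u_\del)=(f,u_\del)$ and \eqref{nlpoincare}.
\end{proof}

\section{Convergence results}\label{s:conv}

\begin{theorem}[Dirichlet problems]\label{t:main}
Let $s\in\{1,2\}$ and $f\in L^2(\Om)$, and let $u=Tf\in W^{s,2}_0(\Om)$. Let
$u_\del$ solve \eqref{dirichlet} on a measurable set $D_\del$ with
$\Om_{2\del}\subset D_\del\subset\Om_\del$. Then, as $\del\to0$,
\[
K_\del u_\del\to u\ \text{ in }W^{s,2}_0(\Om)\qquad\text{and}\qquad
u_\del\to u\ \text{ in }L^2(\Om).
\]
\end{theorem}

\begin{proof}
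By Propositions~\ref{p:compare} and~\ref{p:well}, the function
$w_\del=K_\del u_\del$ lies in $W^{s,2}_0(\Om)$ and
\begin{equation}\label{close}
Q(w_\del)\le Q_\del(u_\del),\qquad \|u_\del-w_\del\|\le C\del^s\|f\|.
\end{equation}
Fix $\varphi\in C_c^\infty(\Om)$, and let $\del$ be so small that $\varphi$ is
supported in $\Om_{2\del}$. Using in turn \eqref{close}, the minimality of
$u_\del$, and $Q_\del(\varphi)\le Q(\varphi)$, we get
\begin{equation}\label{chain}
J(w_\del)-C\del^s\|f\|^2\;\le\;J_\del(u_\del)\;\le\;J_\del(\varphi)\;\le\;J(\varphi).
\end{equation}
Subtract $J(u)$ and apply \eqref{square} at both ends:
\[
Q(w_\del-u)\le Q(\varphi-u)+C\del^s\|f\|^2 .
\]
Let $\del\to0$ and then $\varphi\to u$ in $W^{s,2}_0(\Om)$. This shows that
$Q(w_\del-u)\to0$. Both claims now follow from \eqref{poincare} and \eqref{close}.
\end{proof}

\subsection{Convergence for the hinged problem}
The nonlocal hinged problem of \cite[Thm.~7.2]{RTT} is
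\begin{equation}\label{hinged}
\begin{cases}
\cB u_\del=f&\text{in }\Om_{2\del},\\
\cL u_\del=0&\text{in }\Om_\del\setminus\Om_{2\del},\\
u_\del=0&\text{in }\Om\setminus\Om_\del .
\end{cases}
\end{equation}
Points of $\Om_{2\del}$ interact only with points of $\Om_\del$, so $\cL u_\del$
enters only through $v_\del=-\chi_{\Om_\del}\cL u_\del$. As in \cite{RTT}, the
system therefore splits into
\begin{equation}\label{pair}
\begin{cases}
-\cL v_\del=f&\text{in }\Om_{2\del},\\
v_\del=0&\text{in }\Om\setminus\Om_{2\del},
\end{cases}
\qquad
\begin{cases}
-\cL u_\del=v_\del&\text{in }\Om_\del,\\
u_\del=0&\text{in }\Om\setminus\Om_\del .
\end{cases}
\end{equation}
We call $u_\del$ a weak solution of \eqref{hinged} if, for some $v_\del$, both
problems in \eqref{pair} hold weakly. Remark~\ref{r:class} relates this notion to
the function spaces of \cite{RTT}.

\begin{theorem}[Hinged plate]\label{t:hinged}
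Let $\Om\subset\R^d$, $d\ge2$, be bounded and open, and let $f\in L^2(\Om)$. Then
\eqref{hinged} has a unique weak solution $u_\del$. As $\del\to0$, it converges in
$L^2(\Om)$ to the unique $u$ satisfying
\[
\Delta^2u=f\ \text{ in }\Om,\qquad u,\ \Delta u\in W^{1,2}_0(\Om).
\]
If $\Om$ is $C^2$ or convex, then $u\in W^{2,2}(\Om)\cap W^{1,2}_0(\Om)$ and $u$
is the variational solution of the classical hinged problem. If $\Om$ is $C^4$,
then $u\in W^{4,2}(\Om)$.
\end{theorem}

\begin{proof}
Take $s=1$, so that $u=Tv$ with $v=Tf$. Let $T_\del$ and $T'_\del$ be the solution
operators of \eqref{dirichlet} for $D=\Om_{2\del}$ and $D=\Om_\del$, respectively.
Then \eqref{pair} says that $u_\del=T'_\del T_\del f$. By
Proposition~\ref{p:well} and Theorem~\ref{t:main},
\[
\|u_\del-u\|\le C\|T_\del f-Tf\|+\|T'_\del v-Tv\|\to0 .
\]
The regularity statements follow from Theorem~\ref{t:reg}(i), applied to $v$ and
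$u$. Finally, for $\varphi\in W^{2,2}(\Om)\cap W^{1,2}_0(\Om)$ we have
$\int_\Om\Delta u\,\Delta\varphi=\int_\Om\nabla v\cdot\nabla\varphi=(f,\varphi)$,
which is the variational formulation.
\end{proof}

The next two remarks concern the formulation and are not used in any proof.

\begin{remark}[The class of solutions]\label{r:class}
Suppose that $u_\del,\cL u_\del\in\sH^2_\del$ and that \eqref{hinged} holds almost
everywhere. If $\varphi$ vanishes outside $\Om_{2\del}$, only pairs in
$\Om_\del\times\Om_\del$ contribute to $\cE(\cdot,\varphi)$. Hence
$\cE(v_\del,v_\del)\le\cE(\cL u_\del,\cL u_\del)<\infty$, and
$\cE(v_\del,\varphi)=-\cE(\cL u_\del,\varphi)=(f,\varphi)$ for
$\varphi\in\sH^1_{\del,0}(\Om_{2\del})$. The second problem in \eqref{pair} holds
by the definition of $\cL u_\del$. So $u_\del$ is a weak solution.

The hinged space of \cite{RTT} requires $u_\del\in\sH^2_\del$, a condition we have
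not imposed. It is automatic if $\mu_\del$ is integrable. It also holds if
$\rho_\del$ is bounded and $D=\Om_\del$ is Lipschitz, as is the case when $\Om$ is
convex, or is $C^2$ and $\del$ is small. Indeed, then
$\mu_\del(z)\le C_\del|z|^{-d}$, and
\[
I(a,b):=\int_D\int_{\Om\setminus D}|a(x)b(y)|\,\mu_\del(y-x)\,dy\,dx
\le C_\del\|a\|\,\|b\| .
\]
To see this, flatten $\partial D$ in finitely many bi-Lipschitz charts and apply
Young's inequality in the tangential variables. What remains is the kernel
$1/(t+\tau)$, which is bounded on $L^2(0,\infty)$ by Hilbert's inequality. Now let
$\varphi\in\sH^1_\del$. Since
$\varphi(x)^2\le(\varphi(x)-\varphi(y))^2+2|\varphi(x)\varphi(y)|$, we have
$\chi_D\varphi\in\sH^1_{\del,0}(D)$. Splitting
$\varphi=\chi_D\varphi+\chi_{\Om\setminus D}\varphi$ gives
$|\cE(u_\del,\varphi)|\le|(v_\del,\varphi)|+2d\,I(u_\del,\varphi)$. Thus
$\cE(u_\del,\cdot)$ is bounded in the $L^2$ norm, that is, $u_\del\in\sH^2_\del$.
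\end{remark}

\begin{remark}[A different variational problem]
Like \cite[Thm.~7.2]{RTT} and its proof, Theorem~\ref{t:hinged} concerns the
system \eqref{hinged}. This should be distinguished from the problem
$(\cL\tilde u_\del,\cL\varphi)=(f,\varphi)$ posed on the hinged subspace of
$\sH^2_{\del,0}(\Om_\del)$, which appears in \cite[Prop.~6.1]{RTT}. For that
problem \eqref{nlpoincare} gives $\|\cL\tilde u_\del\|\le C\|f\|$, so by
Proposition~\ref{p:compare} every $L^2$ limit lies in $W^{2,2}_0(\Om)$. The
classical hinged solution for $f=1$ does not lie in this space, because
$\int_\Om\Delta u=-\int_\Om v=-\|\nabla v\|^2\ne0$.
\end{remark}

\subsection{Convergence for the clamped problem}
The clamped conditions of \cite{RTT} ask that $u_\del=0$ in
$\Om\setminus\Om_\del$ and that the nonlocal normal derivative vanish. Given the
first condition, the second reads
\[
u_\del(x)\int_{\Om\setminus\Om_\del}\mu_\del(y-x)\,dy=0
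\qquad\text{for a.e. }x\in\Om_\del .
\]
Together they say that $u_\del$ vanishes outside the set $D_\del$ of those
$x\in\Om_\del$ for which the integral is zero. This set contains $\Om_{2\del}$,
and in \cite{RTT} it is identified with $\Om_{2\del}$. With either choice of
$D_\del$, the nonlocal clamped problem is
\begin{equation}\label{clamped}
\cB u_\del=f\quad\text{in }D_\del,\qquad u_\del=0\quad\text{in }\Om\setminus D_\del,
\end{equation}
and its weak formulation in \cite{RTT} is that of \eqref{dirichlet} with $s=2$.

\begin{theorem}[Clamped plate]\label{t:clamped}
Let $\Om\subset\R^d$, $d\ge2$, be bounded and open, and let $f\in L^2(\Om)$. Then
\eqref{clamped} has a unique weak solution $u_\del$. As $\del\to0$, we have
$u_\del\to u$ and $\cL u_\del\to\Delta u$ in $L^2(\Om)$, where
$u\in W^{2,2}_0(\Om)$ is the weak solution of
\[
\Delta^2u=f\ \text{ in }\Om,\qquad
u=\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Om .
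\]
If $\Om$ is $C^4$, then $u\in W^{4,2}(\Om)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:well} and Theorem~\ref{t:main} with $s=2$, and note that
$\cL u_\del=\Delta K_\del u_\del$ by Proposition~\ref{p:fourier} and
Lemma~\ref{l:symbol}. The last statement is Theorem~\ref{t:reg}(ii).
\end{proof}

\end{document}
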